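# Rings of fractions of weighted Leavitt path algebras and Bergman algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Khanh and Thanh proved that an LV-algebra which embeds in a division ring has a free field as its universal division ring of fractions. The graph of such an algebra has only one vertex. We extend their theorem to all finite weighted graphs and, more generally, to all Bergman algebras: the universal localization at any rational rank function is a finite product of matrix rings over free fields. We compute the factors from an Euler form and determine exactly when the algebra embeds in an $N\times N$ matrix ring over a division ring. As an application, we identify the Linnell rings of virtually free groups without nontrivial finite normal subgroups.

## 1. Introduction

Throughout, $K$ is an arbitrary field, $\mathbb N=\{0,1,2,\dots\}$, and modules are left modules. We write $\mathcal F(g)$ for the free field on $g$ generators over $K$. It is the universal localization of the free algebra at all full matrices [C, Corollary 4.5.9]. In particular, $\mathcal F(0)=K$.

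### Previous results

Khanh and Thanh [KT] proved that an LV-algebra $L_K(E,\omega)$ embeds in a division ring if and only if $E$ has one vertex and the ordered loop weights satisfy $w_n=n$ and $w_j>j$ for $j<n$. In that case they identified its universal division ring of fractions with $\mathcal F(2\sum_jw_j-n^2)$.

With several vertices, the natural targets are matrix rings over division rings. Weighted Leavitt path algebras of finite graphs are hereditary, and their projective modules are known [B, P1]. Schofield [S1, Chapter 5] showed that a rank function with values in $\frac1N\mathbb Z$ on a hereditary algebra comes from a homomorphism to some $M_N(D)$. This existence theorem does not identify $D$. Our main result identifies the universal localization.

### Setting

A *system* $H$ consists of:

- a finite set $V$ of vertices;
- a finite family of *relations* $a_h=b_h$, with $a_h,b_h\in\mathbb N^V$;
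- a finite *symmetric* quiver on $V$, meaning that there are as many arrows $u\to v$ as $v\to u$.

A *representation* $U$ consists of vector spaces $U_v$, a linear map for each arrow, and an isomorphism $X_h\colon U(b_h)\to U(a_h)$ for each relation. Here $U(a)=\bigoplus_vU_v^{a_v}$. Representations are the modules over an algebra $L(H)$, generated by orthogonal idempotents $v$ with sum $1$, the arrows, and the entries of the matrices $X_h^{\pm1}$.

Let $A$ be a $K$-algebra with a $K$-linear Morita equivalence to $L(H)$. This covers every *Bergman algebra* in the sense of [P2], that is, every algebra obtained from $K^n$ by adjoining finitely many universal isomorphisms and universal idempotent endomorphisms of finitely generated projectives. Indeed, an idempotent on $U(a)$ amounts to an isomorphism $U(a)\cong U_w\oplus U_{w'}$ with two new vertices. Leavitt path algebras of finite weighted graphs, separated graphs and hypergraphs are examples.

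Put $\alpha(a)=\sum_va_v\alpha_v$. The dimension vectors of finite-dimensional representations form the monoid
$$\Lambda=\{\alpha\in\mathbb N^V:\alpha(a_h)=\alpha(b_h)\text{ for all }h\}.$$
It carries the symmetric *Euler form*
$$\langle\alpha,\beta\rangle=\sum_v\alpha_v\beta_v-\sum_h\alpha(b_h)\beta(a_h)-\sum_{\text{arrows }u\to v}\alpha_u\beta_v .$$
A vector is *primitive* if its entries have greatest common divisor $1$. An *atom* is a coordinatewise minimal nonzero element of $\Lambda$. The atoms are finite in number and generate $\Lambda$.

Each $\alpha\in\Lambda$ defines an additive function $\rho_\alpha(P)=\dim_K\operatorname{Hom}(P,U)$ on finitely generated projectives, where $U$ is any module of dimension vector $\alpha$ (see §2). Put $|\alpha|=\rho_\alpha(A)$. The functions $\rho_\alpha/|\alpha|$, for $\alpha\ne0$, are exactly the rational-valued projective rank functions of $A$.

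A map $f\colon P\to Q$ of finitely generated projectives is *$\alpha$-full* if $\rho_\alpha(P)=\rho_\alpha(Q)$ and $f$ factors through no finitely generated projective of smaller rank. Let $A_\alpha$ be the universal localization of $A$ at the $\alpha$-full maps. A matrix inverted by a homomorphism $A\to M_N(D)$ inducing $\rho_\alpha/|\alpha|$ is $\alpha$-full, so it is inverted in $A_\alpha$. Thus $A_\alpha$ plays the role of the universal field of fractions.

Finally, let $I_\alpha$ be the ideal of $L(H)$ generated by the vertices with $\alpha_v=0$. We use the same symbol for the corresponding ideal of $A$.

### New results

**Theorem A.** *Let $A$ be as above and let $0\ne\alpha\in\Lambda$.*

**(a)** *There is a decomposition $\alpha=\sum_{i=1}^km_i\gamma_i$, with integers $m_i\ge1$ and linearly independent, primitive, pairwise orthogonal $\gamma_i\in\Lambda$, such that*
$$A_\alpha\cong\prod_{i=1}^kM_{|\gamma_i|}\bigl(\mathcal F(g_i)\bigr),\qquad g_i=1-\langle\gamma_i,\gamma_i\rangle .$$
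*The decomposition is computed by a Euclidean algorithm that does not depend on $K$.*

**(b)** *The kernel of $A\to A_\alpha$ is $I_\alpha$. Every nonzero semisimple universal localization of $A$ is of the form $A_\beta$ with $\beta\in\Lambda$.*

**(c)** *Suppose that $A/I_\alpha$ is prime and infinite-dimensional. Let $\mathcal R$ be the set of atoms $\beta$ with $\langle\alpha,\beta\rangle>0$. Then $\alpha-\sum_{\beta\in\mathcal R}\langle\alpha,\beta\rangle\beta$ is a positive multiple of a primitive $\gamma\in\Lambda$, and*
$$A_\alpha\cong M_{|\gamma|}\bigl(\mathcal F(1-\langle\gamma,\gamma\rangle)\bigr)\times\prod_{\beta\in\mathcal R}M_{|\beta|}(K).\tag{1}$$
*Moreover, $A/I_\alpha$ embeds in the first factor.*

**(d)** *In general, $\alpha=\sum_s\alpha^{(s)}$, where $A/I_\alpha=\prod_sA/I_{\alpha^{(s)}}$ is a finite product of prime algebras and $A_\alpha=\prod_sA_{\alpha^{(s)}}$.*

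Now let $(E,\omega)$ be a row-finite weighted graph with source and range maps $s,r$. Let $\omega(v)$ be the largest weight of an edge leaving $v$, with $\omega(v)=0$ at a sink. For $\alpha\colon E^0\to\mathbb N$ and each weight $d$ of an edge leaving $v$, put
$$q_{v,d}(\alpha)=d\,\alpha_v-\sum_{s(e)=v,\ \omega(e)\le d}\alpha_{r(e)} .$$
Call $\alpha$ *admissible* if all $q_{v,d}(\alpha)\ge0$, with equality when $d=\omega(v)$. Call an admissible $\alpha$ *strict* if all $\alpha_v>0$ and $q_{v,d}(\alpha)>0$ whenever $d<\omega(v)$.

**Theorem B.** *Let $A=L_K(E,\omega)$. If $E^0$ is infinite, then $A$ embeds in no simple Artinian ring. Suppose that $E^0$ is finite and nonempty.*

**(a)** *Theorem A applies to $A$. The monoid $\Lambda$ consists of the admissible functions, $|\alpha|=\sum_{v\in E^0}\alpha_v$, and*
$$\langle\alpha,\beta\rangle=\sum_{v\in E^0}(1+\omega(v)^2)\alpha_v\beta_v-\sum_e\omega(e)\bigl(\alpha_{s(e)}\beta_{r(e)}+\alpha_{r(e)}\beta_{s(e)}\bigr).\tag{2}$$
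*The map $A\to A_\alpha$ is injective if and only if $\alpha$ is strict.*

**(b)** *$A$ embeds unitally in $M_N(D)$ for some division ring $D$ if and only if $N=|\alpha|$ for some strict $\alpha$. One can then take $D$ to be a free field. Such an $N$ exists if and only if $A$ is stably finite.*

**(c)** *If $A$ is an LV-algebra and $\alpha$ is strict, then (1) holds and $A$ embeds in its first factor.*

**(d)** *Suppose that $E$ is connected and $\omega(v)\ge2$ for all $v$. If $\alpha$ is admissible, primitive and nowhere zero on $E^0$, then $A_\alpha\cong M_{|\alpha|}(\mathcal F(g))$, where*
$$g=1+2\sum_e\omega(e)\alpha_{s(e)}\alpha_{r(e)}-\sum_v(1+\omega(v)^2)\alpha_v^2 .$$

The main theorem of [KT] is the case $N=1$ of (b) together with the strict one-vertex case of (d). The existence of some $D$ in (b) can also be deduced from [P1, S1]. The main new assertions are that the division rings are free and that the factors are given by the formulas above.

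For a group $G$, let $\mathcal D(G)$ be the Linnell ring, the division closure of $\mathbb CG$ in the algebra of affiliated operators. Linnell [L] proved that it is a free field when $G$ is free, and semisimple when $G$ is virtually free.

**Theorem C.** *Let $K=\mathbb C$. Let $G$ be an infinite, finitely generated, virtually free group with no nontrivial finite normal subgroup. Let $\ell$ be the least common multiple of the orders of its finite subgroups, and let $\chi(G)$ be its rational Euler characteristic. Then*
$$\mathcal D(G)\cong M_\ell\bigl(\mathcal F(1-\ell^2\chi(G))\bigr).$$
*Consequently, if $\Gamma$ is a finite group of automorphisms of the free group $F_n$, $n\ge1$, then $\mathcal D(F_n)^\Gamma\cong\mathcal F(1+|\Gamma|(n-1))$.*

For example, $\mathcal D(\mathrm{PSL}_2(\mathbb Z))\cong M_6(\mathcal F(7))$. Derksen and Volčič [DV] proved the analogue of the last assertion for non-modular linear actions on a free field. They also showed that it fails for general finite group actions.

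The proof of Theorem A combines Gaussian elimination, used in [KT] for one vertex, with a move that subtracts one vertex from another. The number $1-\langle\gamma,\gamma\rangle$ also governs Schofield's birational classification of quiver moduli [S3]. Formula (1) resembles Dykema's description of free products of finite-dimensional von Neumann algebras [Dy]. Atoms and their Euler form appear in [AL].

## 2. Preliminaries

Ranks, full maps, ideals and universal localizations are all carried along by a Morita equivalence. So we work with $L=L(H)$ and return to $A$ only to compute matrix sizes.

For representations $U,W$ there is an exact sequence
$$0\to\operatorname{Hom}_L(U,W)\to\bigoplus_v\operatorname{Hom}_K(U_v,W_v)\xrightarrow{\ \partial\ }Z(U,W)\to\operatorname{Ext}^1_L(U,W)\to0,\tag{3}$$
where
$$Z(U,W)=\bigoplus_h\operatorname{Hom}_K(U(b_h),W(a_h))\oplus\bigoplus_{u\to v}\operatorname{Hom}_K(U_u,W_v)$$
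and $\partial$ takes commutators with the structure maps. Indeed, an extension is given by block triangular structure maps. Their off-diagonal blocks are arbitrary, since a block triangular matrix with invertible diagonal blocks is invertible.

By (3), $\operatorname{Ext}^1_L(U,-)$ preserves surjections, so $L$ is left hereditary. It is also right hereditary, since $L^{\mathrm{op}}$ comes from a system. For finite-dimensional representations, (3) shows that the Euler form equals $\dim\operatorname{Hom}-\dim\operatorname{Ext}^1$.

We use three published results.

- **Bergman [B, §5].** Adjoining a universal homomorphism or isomorphism between nonzero finitely generated projectives of a $K$-algebra creates no new finitely generated projectives. Hence every finitely generated projective $L$-module is isomorphic to some $P(c)=\bigoplus_v(Lv)^{c_v}$. (A relation with a zero side just kills vertices, which can be deleted first.) In particular, $\rho_\alpha(P(c))=\alpha(c)$ does not depend on the module $U$ used to define it.
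- **Albrecht [Al].** Every projective module over a hereditary ring is a direct sum of finitely generated modules.
- **Krause and Šťovíček [KS, §6].** For hereditary rings, universal localizations and homological epimorphisms coincide. Hence a homomorphism $L\to R$ with $R$ semisimple is a universal localization if and only if
$$\operatorname{Hom}_L(U,W)=\operatorname{Hom}_R(U,W)\quad\text{and}\quad\operatorname{Ext}^1_L(U,W)=0\tag{4}$$
for all $R$-modules $U,W$.

The next lemma is in the spirit of [S1, Chapter 5] and of the homological criterion in [J].

**Lemma 1.** *Let $L\to R$ be a universal localization with $R$ semisimple. Let $\lambda$ be an additive function on finitely generated $R$-modules which takes positive integer values on the simple modules. Put $\alpha_v=\lambda(Rv)$. Then $\alpha\in\Lambda$, $R=L_\alpha$, and the kernel of $L\to R$ is $I_\alpha$.*

*Proof.* Clearly $\alpha\in\Lambda$, and $\rho_\alpha(P)=\lambda(R\otimes_LP)$ by Bergman's theorem. Let $f\colon P\to Q$ be a map of finitely generated projectives. We claim that
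$$\lambda(\operatorname{im}(R\otimes f))=\min\{\rho_\alpha(N):f\text{ factors through a finitely generated projective }N\}.\tag{5}$$
The inequality $\le$ is clear.

For the other one, put $C=\operatorname{coker}(R\otimes f)$ and $N=\ker(Q\to C)$. Then $N$ is projective and contains $f(P)$. By Albrecht's theorem, $f(P)$ lies in a finitely generated direct summand $N_0$ of $N$.

Since $Q/N\subseteq C$ and $L$ is hereditary, $\operatorname{Ext}^1_L(Q/N,R)$ is a quotient of $\operatorname{Ext}^1_L(C,R)=0$. Hence $\operatorname{Hom}_L(Q,R)$ maps onto $\operatorname{Hom}_L(N,R)$, and so onto $\operatorname{Hom}_L(N_0,R)$. Dualizing, $R\otimes N_0\to R\otimes Q$ is injective. Its image maps to zero in $C$, so it lies in $\operatorname{im}(R\otimes f)$. This proves (5).

By (5), $R$ inverts exactly the $\alpha$-full maps. A universal localization is the localization at the set of all maps it inverts, so $R=L_\alpha$.

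Finally, apply (5) to right multiplication by $a\in L$. The element $a$ maps to zero in $R$ if and only if this map factors through some $P(c)$ with $\alpha(c)=0$. That is equivalent to $a\in I_\alpha$. ∎

Let $D$ be a division $K$-algebra. A *representation over $D$* is an $(L,D)$-bimodule, with $K$ acting centrally, that is finite-dimensional over $D$. Its dimension vector and its subrepresentations are taken over $D$.

When $K$ is algebraically closed, the representations on the spaces $K^{\beta_v}$, for $\beta\in\Lambda$, form a variety $\operatorname{Rep}_\beta$. It is a product of general linear groups and affine spaces, so it is smooth and irreducible. Having a subrepresentation of a given dimension vector is a closed condition, because Grassmannians are complete.

## 3. Four moves

Each move replaces $(H,\alpha)$ by a pair $(H',\alpha')$. It comes with the following data:

- a split injective linear map $J\colon\mathbb Z^{V'}\to\mathbb Z^V$ with $J\Lambda'\subseteq\Lambda$ and $J\alpha'=\alpha$;
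- a functor $\Phi$ from representations of $H'$ to representations of $H$, acting as $J$ on dimension vectors;
- full subcategories $\mathcal C'$ and $\mathcal C$ of these two categories.

Relations $0=0$ are always discarded.

We need one piece of linear algebra. An isomorphism $X\colon Y\oplus Z'\to Y\oplus Z$ whose block $p\colon Y\to Y$ is invertible has a unique factorization
$$X=\begin{pmatrix}1&0\\ l&1\end{pmatrix}\begin{pmatrix}1&t\\0&1\end{pmatrix}\begin{pmatrix}p&0\\0&X'\end{pmatrix},\tag{6}$$
with $l\colon Y\to Z$, $t\colon Z\to Y$ and an isomorphism $X'\colon Z'\to Z$. Explicitly, $l=X_{21}p^{-1}$, $X'=X_{22}-lX_{12}$ and $t=X_{12}X'^{-1}$. Conversely, all such data give an isomorphism $X$. When $p=1$, the first block column of $X$ is $(1,l)^T$, and the first block row of $X^{-1}$ is $(1+tl,\,-t)$.

Suppose that $u\ne v$ and $\alpha_u\le\alpha_v$. To *substitute $v=u+w$* means to replace $v$ by a new vertex $w$, to replace $v$ by $u+w$ in every relation, and to replace every arrow by its blocks with respect to $U_v=U_u\oplus U_w$. The quiver remains symmetric. We put $\alpha'_w=\alpha_v-\alpha_u$ and $(J\beta)_v=\beta_u+\beta_w$, leaving the other coordinates unchanged.

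**Move 0.** Suppose that $\alpha_v=0$. Delete $v$, its arrows and its occurrences in relations. Both $J$ and $\Phi$ extend by zero. The category $\mathcal C$ is defined by $U_v=0$, and $\mathcal C'$ contains all representations of $H'$.

The remaining moves are applied only when all entries of $\alpha$ are positive. Both sides of each relation are then nonzero. Each move specifies a *pivot* $\pi\in uL(H')u$, and $\mathcal C'$ consists of the representations in which $\pi$ acts invertibly on $U_u$.

**Move 1.** Suppose that a relation has the form $u+a=u+b$, with isomorphism $X$. Let $\mathcal C$ be defined by the invertibility of the block $p\colon U_u\to U_u$ of $X$ between the two displayed summands.

Replace the relation by $a=b$, with isomorphism $X'$. Add a loop $p$ at $u$, and add arrows for the components of $l\colon U_u\to U(a)$ and $t\colon U(a)\to U_u$. The quiver remains symmetric. Define $\Phi$ by (6), and put $J=\mathrm{id}$ and $\pi=p$.

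**Move 2.** Suppose that a relation has the form $v+a=u+b$ with $u\ne v$. After inverting its isomorphism $X$ if necessary, we may assume that $\alpha_u\le\alpha_v$. Let $x\colon U_u\to U_v$ and $y\colon U_v\to U_u$ be the blocks of $X$ and $X^{-1}$ between the displayed summands. Let $\mathcal C$ be defined by the invertibility of $yx$.

For $U\in\mathcal C$ put $U_w=\ker y$. The map $(x,\mathrm{incl})\colon U_u\oplus U_w\to U_v$ is an isomorphism, natural in $U$. Use it to rewrite every occurrence of $U_v$, including those in $U(a)$ and $U(b)$. Then
$$x=(1,0)^T,\qquad y=(yx,\,0).\tag{7}$$
The isomorphism
$$X\colon U_u\oplus U(b)\to U_u\oplus\bigl(U_w\oplus U(a)\bigr)$$
therefore has a factorization (6) with $p=1$. Write $l=(l_w,l_0)^T$ and $t=(t_w,t_0)$ according to $U_w\oplus U(a)$. The formulas following (6) give
$$x=(1,l_w)^T,\qquad y=(1+tl,\,-t_w).$$
So (7) says precisely that $l_w=0$ and $t_w=0$. In that case $yx=1+t_0l_0$.

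Accordingly, replace the relation by $w+a=b$, with isomorphism $X'$. Add arrows for the components of $l_0\colon U_u\to U(a)$ and $t_0\colon U(a)\to U_u$, and substitute $v=u+w$ everywhere. The quiver remains symmetric. Define $\Phi$ by $U_v=U_u\oplus U_w$ and by (6), with $p=1$, $l=(0,l_0)^T$ and $t=(0,t_0)$. The pivot is $\pi=1+t_0l_0$.

**Move 3.** Suppose that there are arrows $x\colon u\to v$ and $y\colon v\to u$ with $u\ne v$ and $\alpha_u\le\alpha_v$. Let $\mathcal C$ be defined by the invertibility of $yx$. As in Move 2, every $U\in\mathcal C$ has a natural decomposition $U_v=U_u\oplus U_w$ in which (7) holds.

Delete $x$ and $y$, substitute $v=u+w$, and add a loop $p$ at $u$. Define $\Phi$ by $U_v=U_u\oplus U_w$, $x=(1,0)^T$ and $y=(p,0)$. The pivot is $\pi=p$.

**Lemma 2.** *Each move has the following properties.*

1. *$J$ preserves the Euler form.*
2. *$\Phi$ preserves and reflects exact sequences, and it restricts to an equivalence $\mathcal C'\to\mathcal C$. The category $\mathcal C$ is closed under extensions.*
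3. *If $U'\in\mathcal C'$ is a representation over a division algebra $D$, then every subrepresentation of $\Phi U'$ is the image under $\Phi$ of a subrepresentation of $U'$.*
4. *For each $\beta\in\Lambda'$, the category $\mathcal C'$ contains a representation over $K$ of dimension vector $\beta$.*

*Proof.* (1) By symmetry it suffices to compare quadratic forms. Move 0 is clear. Substitution does not change the contributions of the relations and arrows not otherwise involved in a move. Writing each letter for the corresponding dimension, the remaining terms in Moves 1, 2 and 3 agree because
$$\begin{aligned}-(u+a)^2&=-a^2-u^2-2ua,\\ (u+w)^2-(u+w+a)^2&=w^2-(w+a)^2-2ua,\\ (u+w)^2-2u(u+w)&=w^2-u^2.\end{aligned}$$

(2) The underlying space of $\Phi U'$ is a direct sum of the spaces $U'_z$, each occurring at least once. This gives the assertion on exactness. The decomposition $U_v=U_u\oplus\ker y$ and the factors in (6) are natural in $U\in\mathcal C$, so they define a functor $\mathcal C\to\mathcal C'$. Applying $\Phi$ to the result recovers $U$. Conversely, for $U'\in\mathcal C'$ the construction applied to $\Phi U'$ returns $U'$, because (6) is unique and, in Moves 2 and 3, $y=(\pi,0)$ has kernel $U'_w$. Closure under extensions follows from the five lemma.

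(3) This is clear for Move 0. In the other moves, $p$ or $yx$ restricts to an injective endomorphism of the $u$-component of a subrepresentation. This component is finite-dimensional over $D$, so the subrepresentation lies in $\mathcal C$. Now apply the inverse functor, which respects the action of $D$ by naturality.

(4) Choose the isomorphisms arbitrarily, and take $p=1$ or $l_0=t_0=0$. ∎

## 4. Proof of Theorem A(a) and (b)

**Proposition 3.** *Let $0\ne\alpha\in\Lambda$. There are integers $m_i\ge1$, $g_i\ge0$ and vectors $\gamma_i\in\Lambda$, all independent of $K$, and representations $T_i$ over $D_i=\mathcal F(g_i)$ of dimension vector $\gamma_i$, with the following properties.*

1. *$\alpha=\sum m_i\gamma_i$, the $\gamma_i$ are part of a basis of $\mathbb Z^V$, and $\langle\gamma_i,\gamma_j\rangle=\delta_{ij}(1-g_i)$.*
2. *The homomorphism $L\to R=\prod_i\operatorname{End}_{D_i}(T_i)$ is the localization $L\to L_\alpha$.*
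3. *Each $T_i$ is simple as a representation over $D_i$.*
4. *If $K$ is algebraically closed and $n\ge1$, then some point of $\operatorname{Rep}_{n\gamma_i}$ has only subrepresentations with dimension vectors in $\mathbb Z\gamma_i$.*

*Proof.* Given the first property, the second follows once $L\to R$ is known to be a universal localization. Indeed, $Rv\cong\bigoplus_iT_i^{(\gamma_i)_v}$, so Lemma 1 applies with $\lambda(T_i)=m_i$.

We use lexicographic induction on the pair
$$\Bigl(|V|+\sum_v\alpha_v,\ \sum_h\alpha(a_h)\Bigr).$$
Moves 0, 2 and 3 lower its first entry. Move 1 fixes the first entry and lowers the second.

Suppose that no move applies. Then all $\alpha_v$ are positive and there are no relations. Since the quiver is symmetric, all arrows are loops. Thus $L=\prod_vK\langle x_1,\dots,x_{g_v}\rangle$, where $g_v$ is the number of loops at $v$. Take the unit vectors as the $\gamma_v$, and put $m_v=\alpha_v$ and $T_v=\mathcal F(g_v)$. All four properties hold, because a free field is a universal localization of the free algebra.

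Otherwise apply a move, and take the data $m_i,g_i,\gamma_i',T_i',R'$ given by induction for $(H',\alpha')$. Put $L'=L(H')$, $\gamma_i=J\gamma_i'$ and $T_i=\Phi T_i'$. The first property follows from Lemma 2(1).

We claim that every $R'$-module lies in $\mathcal C'$. For Move 0 there is nothing to prove. For the other moves, choose $U'\in\mathcal C'$ of dimension vector $\alpha'$ by Lemma 2(4). Suppose that the endomorphism of $L'u$ given by $\pi$ factors through a finitely generated projective $N$. Applying $\operatorname{Hom}_{L'}(-,U')$ shows that $\rho_{\alpha'}(N)\ge\alpha'_u$. Hence $\pi$ is $\alpha'$-full, and it is inverted by $R'=L'_{\alpha'}$. This proves the claim.

The $R$-modules are the sums $\bigoplus_iT_i\otimes_{D_i}W_i$, and the $R$-linear maps are those induced by $D_i$-linear maps of the $W_i$. The same description holds for $R'$. The formulas defining $\Phi$ give a natural identification
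$$\Phi\Bigl(\bigoplus_iT_i'\otimes_{D_i}W_i\Bigr)=\bigoplus_iT_i\otimes_{D_i}W_i .$$
Since $\Phi$ is full on $\mathcal C'$ and $R'$ satisfies condition (4) of §2, every $L$-linear map between $R$-modules is $R$-linear. An extension of two $R$-modules lies in $\mathcal C$. By Lemma 2(2) it comes from an extension of two $R'$-modules, which splits. So $R$ satisfies the same condition, and the second property follows.

The third property follows from the claim and Lemma 2(3).

For the fourth, the points of $\operatorname{Rep}_{n\gamma'_i}$ with the required property form a nonempty open set. By Lemma 2(4), so do the points lying in $\mathcal C'$. These sets meet, since the variety is irreducible. Apply $\Phi$ to a common point and use Lemma 2(3). ∎

To return to $A$, write $A=\operatorname{End}_L(P)^{\mathrm{op}}$ for a progenerator $P$. Then $R\otimes_LP\cong\bigoplus_iT_i^{|\gamma_i|}$, and therefore
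$$A_\alpha=\operatorname{End}_R(R\otimes_LP)^{\mathrm{op}}\cong\prod_iM_{|\gamma_i|}(D_i).$$
This proves Theorem A(a). Part (b) follows from Lemma 1; for its second assertion, take $\lambda$ to be the composition length.

## 5. Proof of Theorem A(c) and (d)

Keep the notation of Proposition 3.

**Lemma 4.** *The vectors $\gamma_i$ with $g_i=0$ are exactly the atoms $\beta$ with $\langle\alpha,\beta\rangle>0$. For these, $m_i=\langle\alpha,\gamma_i\rangle$.*

*Proof.* Let $\beta$ be an atom with $\langle\beta,\gamma_i\rangle>0$. We show that $\beta=\gamma_i$ and $g_i=0$. Choose a representation $S$ over $K$ of dimension vector $\beta$. For the pair $(S,T_i)$, the map $\partial$ in (3) is $D_i$-linear. The $D_i$-dimension of its source exceeds that of its target by $\langle\beta,\gamma_i\rangle$. Hence there is a nonzero map $S\otimes_KD_i\to T_i$ of representations over $D_i$. Both are simple, the first because $\beta$ is an atom. So $\beta=\gamma_i$, and $1-g_i=\langle\beta,\gamma_i\rangle>0$ gives $g_i=0$.

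If an atom $\beta$ satisfies $\langle\alpha,\beta\rangle>0$, then $\langle\beta,\gamma_i\rangle>0$ for some $i$, and the preceding paragraph applies. Conversely, suppose that $g_i=0$, so that $\langle\gamma_i,\gamma_i\rangle=1$. Writing $\gamma_i$ as a sum of atoms, we find an atom $\beta$ with $\langle\beta,\gamma_i\rangle>0$. Thus $\gamma_i=\beta$ is an atom, and $\langle\alpha,\gamma_i\rangle=m_i>0$. ∎

**Lemma 5.** *If $i\ne j$ and $\operatorname{supp}\gamma_j\subseteq\operatorname{supp}\gamma_i$, then $g_j=0$.*

*Proof.* The statement does not depend on $K$, so assume that $K$ is algebraically closed. Suppose that $g_j\ge1$. For large $n$, the vector $\delta=n\gamma_i-\gamma_j$ lies in $\Lambda$. Choose $W\in\operatorname{Rep}_\delta$.

By Proposition 3(4), the simple representations form a nonempty open subset of $\operatorname{Rep}_{\gamma_j}$. Scalars act trivially by base change, so every isomorphism class has codimension at least $1-\langle\gamma_j,\gamma_j\rangle=g_j\ge1$. There are therefore infinitely many nonisomorphic simple representations of dimension vector $\gamma_j$. Choose one, $U$, that is not a composition factor of $W$. Then $\operatorname{Hom}_L(U,W)=0$, so
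$$\dim\operatorname{Ext}^1_L(U,W)=-\langle\gamma_j,\delta\rangle=1-g_j\le0 .$$
Hence $\operatorname{Ext}^1_L(U,W)=0$.

We now use a standard deformation argument (compare [S2]). Let $Y\subseteq\operatorname{Rep}_{n\gamma_i}$ be the smooth subvariety of block triangular representations on the spaces $U_v\oplus W_v$ that preserve the $U_v$. Consider the base change map
$$\prod_v\operatorname{GL}(U_v\oplus W_v)\times Y\to\operatorname{Rep}_{n\gamma_i}.$$
The normal space to $Y$ at $U\oplus W$ is $Z(U,W)$. By (3), the cokernel of the differential at $(1,U\oplus W)$ is $\operatorname{Ext}^1_L(U,W)=0$. So the map is dominant. Its image is the set of points having a subrepresentation of dimension vector $\gamma_j$, which is closed. Thus every point of $\operatorname{Rep}_{n\gamma_i}$ has such a subrepresentation. By Proposition 3(4), $\gamma_j\in\mathbb Z\gamma_i$, contrary to linear independence. ∎

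Every partial product of the factors of $R$ satisfies condition (4) of §2, so Lemma 1 applies to it. In particular, the annihilator of $T_i$ is $I_{\gamma_i}$, and
$$I_\alpha=\bigcap_iI_{\gamma_i}.\tag{8}$$
Each $I_{\gamma_i}$ is prime. Indeed, $T_i$ is a simple bimodule, so $\mathfrak aT_i=T_i$ for every ideal $\mathfrak a\not\subseteq I_{\gamma_i}$.

*Proof of (c).* If $I_\alpha$ is prime, then (8) gives $I_\alpha=I_{\gamma_i}$ for some $i$, say $i=1$. A vertex $v$ lies in $I_\beta$ exactly when $\beta_v=0$, so $\operatorname{supp}\gamma_1=\operatorname{supp}\alpha$. By Lemma 5, $g_j=0$ for all $j\ne1$. The infinite-dimensional algebra $A/I_\alpha$ embeds in $M_{|\gamma_1|}(\mathcal F(g_1))$, so $g_1\ge1$. Lemma 4 now gives $\mathcal R=\{\gamma_j:j\ne1\}$ and
$$\alpha-\sum_{\beta\in\mathcal R}\langle\alpha,\beta\rangle\beta=m_1\gamma_1 .$$
Formula (1) follows from part (a). ∎

*Proof of (d).* Put $B=L/I_\alpha\subseteq R$. This ring is semiprime by (8). It is hereditary, because it is the algebra of the system obtained by deleting the vertices outside $\operatorname{supp}\alpha$.

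Let $\mathfrak a$ be an ideal of $B$. Since $R$ is Artinian, the left annihilator of $\mathfrak a$ is that of a finite subset. It is therefore the kernel of a module map $B\to B^n$. By heredity it equals $Be$ for an idempotent $e$. As $Be$ is a two-sided ideal, $eB(1-e)=0$. Then $(1-e)Be$ is an ideal of square zero, so it vanishes, and $e$ is central.

The ring $B\subseteq R$ has no infinite orthogonal family of nonzero idempotents. Hence it is a finite product of indecomposable rings $Bz_s$, with $z_s$ central idempotents. By the preceding paragraph each $Bz_s$ is prime. Each $z_s$ acts on each $T_i$ as $0$ or $1$. Let $\alpha^{(s)}$ be the sum of the $m_i\gamma_i$ for which it acts as $1$. Lemma 1 gives $Rz_s=L_{\alpha^{(s)}}$ and $Bz_s=L/I_{\alpha^{(s)}}$. ∎

## 6. Proof of Theorem B

The vertices are nonzero orthogonal idempotents of $A=L_K(E,\omega)$ by the normal form of [HP]. This proves the assertion for infinite $E^0$. From now on $E^0$ is finite.

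By the defining relations, an $A$-module consists of spaces $U_v$ and, for each non-sink $v$, an isomorphism
$$X=(e_i)\colon\bigoplus_{s(e)=v}U_{r(e)}\to U_v^{\omega(v)},\qquad X^{-1}=(e_i^*),$$
such that the entries $e_i$ and $e_i^*$ vanish for $i>\omega(e)$.

**(a)** We give a module version of Preusser's construction [P1]. Fix a non-sink $v$. Let $d_1<\dots<d_n$ be the distinct weights of the edges leaving $v$, and put $d_0=0$ and $\Delta_j=d_j-d_{j-1}$. Set
$$B_j=U_v^{\Delta_j},\qquad C_j=\bigoplus_{s(e)=v,\ \omega(e)=d_j}U_{r(e)} .$$
Identify $\bigoplus C_j$ with $\bigoplus B_j$ through $X$. With the evident notation for partial sums, the vanishing conditions become
$$C_{\le j}\subseteq B_{\le j},\qquad B_{>j}\subseteq C_{>j}\qquad\text{for all }j.\tag{9}$$
Put $Q_j=B_{\le j}\cap C_{>j}$, so that $Q_0=Q_n=0$. The modular law gives
$$Q_{j-1}\oplus B_j=B_{\le j}\cap C_{\ge j}=C_j\oplus Q_j .$$

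Conversely, suppose we are given spaces $Q_j$ with $Q_0=Q_n=0$ and isomorphisms $Q_{j-1}\oplus B_j\cong C_j\oplus Q_j$. These successively identify the spaces $C_{\le j}\oplus Q_j\oplus B_{>j}$ for $0\le j\le n$. In the resulting common space,
$$B_{\le j}=C_{\le j}\oplus Q_j,\qquad C_{>j}=Q_j\oplus B_{>j}.$$
Thus (9) holds and $Q_j=B_{\le j}\cap C_{>j}$.

These constructions are functorial and mutually inverse. So $A$ is Morita equivalent to $L(H)$ for the following system without arrows. Its vertices are those of $E$, together with one vertex for each space $Q_j$, $0<j<n$, at each non-sink. Its relations express $Q_{j-1}\oplus B_j\cong C_j\oplus Q_j$.

The relations force $\dim Q_j=q_{v,d_j}(\alpha)$. Hence $\Lambda$ is the monoid of admissible functions, and the strict ones are the vectors with all entries positive. The new coordinates are integer combinations of the old ones, so primitivity can be tested on $E^0$. The underlying space of the $A$-module is $\bigoplus_{v\in E^0}U_v$, which gives the formula for $|\alpha|$.

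Both sides of every relation are nonzero. So $H$ has a representation in which every space has countably infinite dimension, and every vertex is nonzero in $L(H)$. Thus $I_\alpha=0$ exactly when $\alpha$ is strict.

To compute the Euler form, write $q_j=q_{v,d_j}(\alpha)$ and $q_j'=q_{v,d_j}(\beta)$, with $q_0=q'_0=0$. The new vertices and the relations at $v$ contribute
$$\begin{aligned}&\sum_{j=1}^n\bigl[q_{j-1}q'_{j-1}-(q_{j-1}+\Delta_j\alpha_v)(q'_{j-1}+\Delta_j\beta_v)\bigr]\\&\qquad=-\sum_{j=1}^n\bigl[\Delta_j^2\alpha_v\beta_v+\Delta_j(\alpha_vq'_{j-1}+\beta_vq_{j-1})\bigr].\end{aligned}\tag{10}$$
Since $\sum_{s(e)=v}\alpha_{r(e)}=\omega(v)\alpha_v$, we have
$$\sum_j\Delta_jq_{j-1}=\Bigl(\sum_j\Delta_jd_{j-1}-\omega(v)^2\Bigr)\alpha_v+\sum_{s(e)=v}\omega(e)\alpha_{r(e)},$$
and similarly for $\beta$. Also $\sum_j(\Delta_j^2+2\Delta_jd_{j-1})=\omega(v)^2$. Substituting in (10), summing over $v$, and adding $\sum_{v\in E^0}\alpha_v\beta_v$ gives (2).

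**(b)** A unital embedding $A\to M_N(D)$ assigns to each finitely generated projective $P$ the length of $M_N(D)\otimes_AP$. This length is positive when $P\ne0$, because a nonzero idempotent matrix remains nonzero. We obtain a strict $\alpha$ with $|\alpha|=N$.

Conversely, let $\alpha$ be strict and put $g=\max_ig_i$. Then
$$A\hookrightarrow\prod_iM_{|\gamma_i|}(\mathcal F(g_i))\hookrightarrow M_{|\alpha|}(\mathcal F(g)),$$
where the second map repeats the $i$th block $m_i$ times. In particular, $A$ is stably finite.

Suppose that no strict $\alpha$ exists. By Stiemke's theorem of the alternative, there are integers $n_h$ such that $c=\sum_hn_h(a_h-b_h)$ is nonnegative and nonzero. After interchanging the sides of some relations, all $n_h\ge0$. With $b=\sum_hn_hb_h$ we get $P(b)\oplus P(c)\cong P(b)$ and $P(c)\ne0$. So $A$ is not stably finite.

**(c)** LV-algebras are prime [HP]. They are infinite-dimensional, since the words $(f_2f_2^*)^m$, for a non-special edge $f$, belong to the normal form basis of [HP]. Apply Theorem A(c).

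**(d)** Since $\sum_j\Delta_j^2\ge\omega(v)$, formula (10) gives
$$\langle\beta,\beta'\rangle\le\sum_{v\in E^0}(1-\omega(v))\beta_v\beta'_v\qquad(\beta,\beta'\in\Lambda).$$
As $\omega(v)\ge2$, the pairwise orthogonal vectors $\gamma_i$ have disjoint supports in $E^0$. These supports are nonempty and cover $E^0$. If $\gamma_i$ is nonzero at $r(e)$, then admissibility makes it nonzero at $s(e)$. So both ends of every edge lie in the same support. Since $E$ is connected, there is only one $\gamma_i$. It equals $\alpha$ because $\alpha$ is primitive. Theorem A(a) and (2) finish the proof. ∎

**Example 6.** Take a rose with $n\ge2$ loops of weights $w_1\le\dots\le w_n$. The function $\alpha=1$ is admissible exactly when $w_n=n$ and $w_j\ge j$ for all $j$. In that case $A_\alpha\cong\mathcal F(2\sum_jw_j-n^2)$. There is only one rank function, so $A_\alpha$ inverts every matrix that is inverted in any division ring. It is therefore the universal $A$-field in Cohn's sense [C, §4.4].

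For strict $\alpha$ this recovers [KT]. The domain with weights $(2,2,4,4)$ embeds in no division ring [KT], but it has the universal field $\mathcal F(8)$.

**Example 7.** Let $v$ emit two edges of weight $2$, ending at distinct sinks $u_1,u_2$. This is an LV-graph. The admissible functions are the triples $(a;b,c)$ with $b+c=2a$, and the quadratic form is $b^2+c^2-3a^2$. The atoms are $(1;2,0)$, $(1;1,1)$ and $(1;0,2)$. Formula (1) gives
$$A_{(1;1,1)}\cong M_3(\mathcal F(2)),\qquad A_{(2;1,3)}\cong M_6(\mathcal F(3)),\qquad A_{(3;1,5)}\cong M_6(\mathcal F(3))\times M_3(K).$$
So the free field depends on the rank function, and the finite-dimensional factors in (1) do occur.

## 7. Proof of Theorem C

By [KPS], $G$ is the fundamental group of a finite connected graph of finite groups, with vertex groups $G_x$ and edge groups $G_y$. Every finite subgroup is conjugate into a vertex group, so $\ell=\operatorname{lcm}_x|G_x|$. Since $G$ is infinite,
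$$\chi(G)=\sum_x|G_x|^{-1}-\sum_y|G_y|^{-1}\le0 .$$

The category of $\mathbb CG$-modules is equivalent to the category of families of $G_x$-modules with a $G_y$-isomorphism along each edge $y$. Decompose these modules into isotypic components. We obtain a system without arrows, with a vertex $(x,\sigma)$ for each irreducible representation $\sigma$ of $G_x$. For each edge $y$ from $x$ to $x'$ and each irreducible representation $\tau$ of $G_y$, there is a relation
$$\sum_\sigma[\sigma:\tau]\,(x,\sigma)=\sum_{\sigma'}[\sigma':\tau]\,(x',\sigma'),$$
where the brackets denote multiplicities under restriction. Thus Theorem A applies to $A=\mathbb CG$. The vertex $(x,\sigma)$ corresponds to the projective module $P_{x,\sigma}=\mathbb CG\otimes_{\mathbb CG_x}\sigma$.

Put $\alpha_{x,\sigma}=\ell\dim\sigma/|G_x|$. By Frobenius reciprocity, both sides of the relation $(y,\tau)$ have value $\ell\dim\tau/|G_y|$. So $\alpha\in\Lambda$, all its entries are positive, and $|\alpha|=\ell$. The entries at the trivial representations show that $\alpha$ is primitive. For every $\beta\in\Lambda$,
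$$\langle\alpha,\beta\rangle=\sum_x\frac{\ell\,|\beta|}{|G_x|}-\sum_y\frac{\ell\,|\beta|}{|G_y|}=\ell\,\chi(G)\,|\beta|\le0 .$$
Hence $\mathcal R=\varnothing$. By Connell's theorem [Co], $\mathbb CG$ is prime, because $G$ has no nontrivial finite normal subgroup. Theorem A(c) gives
$$(\mathbb CG)_\alpha\cong M_\ell\bigl(\mathcal F(1-\ell^2\chi(G))\bigr).$$

It remains to identify this ring with $\mathcal D(G)$. Choose a free normal subgroup $F$ of finite index. By [L], $\mathcal D(F)$ is the universal localization of $\mathbb CF$ at its full matrices, and $\mathcal D(G)$ is the semisimple crossed product $\mathcal D(F)*(G/F)$.

Suppose that a homomorphism from $\mathbb CG$ inverts these matrices. Its restriction to $\mathbb CF$ extends uniquely to $\mathcal D(F)$. By uniqueness, the extension is compatible with conjugation by $G$, so the homomorphism extends uniquely to the crossed product. Thus $\mathcal D(G)$ is a universal localization of $\mathbb CG$.

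Apply Lemma 1, through the Morita equivalence, with $\lambda=\dim_{\mathcal D(F)}$. The module $P_{x,\sigma}$ is free over $\mathbb CF$ of rank $[G:F]\dim\sigma/|G_x|$. The resulting dimension vector is proportional to $\alpha$, so it defines the same full maps. Hence $\mathcal D(G)=(\mathbb CG)_\alpha$.

For the last assertion, take $G=F_n\rtimes\Gamma$. A finite normal subgroup of $G$ centralizes $F_n$, so its image in $\Gamma$ consists of inner automorphisms. As $\operatorname{Inn}(F_n)$ and $F_n$ are torsion-free, the subgroup is trivial. Here $\ell=|\Gamma|$ and $\chi(G)=(1-n)/|\Gamma|$. Therefore
$$\mathcal D(F_n)*\Gamma\cong M_{|\Gamma|}\bigl(\mathcal F(1+|\Gamma|(n-1))\bigr).$$
The corner of the left side at the idempotent $|\Gamma|^{-1}\sum_{\theta\in\Gamma}\theta$ is the division ring $\mathcal D(F_n)^\Gamma$. A corner of $M_\ell(D)$ that is a division ring is isomorphic to $D$. This completes the proof. ∎
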